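# Multimodal maps with small holes: a proof without towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demers and Todd proved that a multimodal map with a small hole, placed anywhere, has an escape rate, a limiting conditionally invariant density, and a unique equilibrium state on the survivor set. Their proof builds a Young tower over an induced map on a Hofbauer extension. We give a direct proof on the interval. It uses one Banach space, independent of the hole, on which a power of the open transfer operator is close in norm to a rank-one projection.

## 1. Introduction

### Setting

Let $I=[0,1]$. Let $f:I\to I$ be $C^3$ and topologically exact, with Schwarzian derivative $\le0$. Assume that its critical set $\mathrm{Crit}$ is finite, and that each $c\in\mathrm{Crit}$ is non-flat with $|Df^n(fc)|\to\infty$. This is the class $\mathcal F$ of [DT].

Write $P$ for pressure. A potential $\phi$ is *admissible* in either of two cases:

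- $\phi$ is Hölder and $\phi<P(\phi)$.
- $\phi=-t\log|Df|$ with $t\in(t^-,t^+)$, the range in which $P(\phi)>\sup_\eta\int\phi\,d\eta$, the supremum being over invariant probabilities.

Put $\varphi=\phi-P(\phi)$. In both cases there is $a>0$ such that
$$\int\varphi\,d\eta\le-4a\quad\text{for every invariant probability }\eta.\tag{1}$$

We use three known facts about the map without a hole. They are also background facts in [DT].

- **(F1)** Periodic points are hyperbolic repelling, and $\log|Df|$ is integrable for every invariant probability [PR, Appendix A], [P].
- **(F2)** There is a non-atomic probability $m$ of full support with $m(fA)=\int_Ae^{-\varphi}dm$ whenever $f|_A$ is injective. There is an ergodic equilibrium state $\mu=gm$ for $\varphi$. See [PR, Theorem A] and [LR, Theorems A, B].
- **(F3)** For each $\gamma>0$ there are $r,C>0$ such that all components of all sets $f^{-n}B(x,r)$ have length at most $Cn^{-\gamma}$ [BRSS, Theorem 1], [RS, Theorem A].

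Fact (F2) is needed just to state the theorem. We assume no mixing property of $\mu$.

A *hole* is a relatively open interval $H\subset I$. Define
$$X_n=\{x:f^jx\notin H\text{ for }0\le j\le n\},\qquad X_\infty=\bigcap_nX_n,$$
$$Lu(x)=\sum_{fy=x}e^{\varphi(y)}u(y),\qquad L_Hu=L(1_{X_1}u).$$
Then $L_H^nu=L^n(1_{X_n}u)$ and $\int L_H^nu\,dm=\int_{X_n}u\,dm$ for $n\ge1$.

A nonzero finite measure $m'$ is *$\lambda$-conformal* if $\int L_Hu\,dm'=\lambda\int u\,dm'$ for all Borel $u\ge0$, with $0\cdot\infty=0$. This says that $m'(H)=0$ and that $m'$ has Jacobian $\lambda e^{-\varphi}$ off $H$, in a form that also makes sense at critical points.

We write $|\cdot|_1$ for the $L^1(m)$ norm, $S_n$ for Birkhoff sums, and $F(\eta)=h(\eta)+\int\varphi\,d\eta$, where $h$ is entropy.

**Theorem** (cf. [DT, Theorem 3.1]). *There are $\varepsilon_0>0$ and $N\ge1$, depending only on $f$ and $\phi$, with the following property. For every hole with $0<|H|<\varepsilon_0$ there are $\lambda\in(0,1)$, a probability density $g_H$ and a measure $m_H$ such that:*

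**(a)** *The sequences $\lambda^{-n}\mu(X_n)$ and $\lambda^{-n}m(X_n)$ have positive limits, so the escape rate is $-\log\lambda$. On the space $\mathcal B$ of §3, $L_H$ has spectral radius $\lambda$ and a spectral gap, and $L_Hg_H=\lambda g_H$. The function $g_H$ is bounded away from zero outside $H^*=\bigcup_{j=0}^Nf^jH$. For a geometric potential with $t<0$, an arbitrarily small neighbourhood of $\bigcup_{j=1}^Nf^j\mathrm{Crit}$ is also excluded.*

**(b)** *Up to a scalar, $m_H$ is the only $\lambda$-conformal measure. It is non-atomic, carried by $X_\infty$, and singular with respect to $m$.*

**(c)** *The measure $\nu=g_Hm_H$ is the unique maximiser of $F$ among invariant probabilities on $X_\infty$, and $F(\nu)=\log\lambda$. For every continuous $\psi$,*
$$\nu(\psi)=\lim_n\lambda^{-n}\int_{X_n}\psi g_H\,dm.$$

**(d)** *The measure $g_Hm$ is conditionally invariant with eigenvalue $\lambda$. For $\varsigma\in(0,1]$ there are $C$ and $\vartheta<1$ such that*
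$$\left|\frac{L_H^n\psi}{|L_H^n\psi|_1}-g_H\right|_1\le C\vartheta^n\,\frac{|\psi|_{C^\varsigma}}{m_H(\psi)}$$
*for all $0\le\psi\in C^\varsigma(I)$ with $m_H(\psi)>0$, in particular whenever $\nu(\psi)>0$. The rate $\vartheta$ is independent of $H$.*

### Comparison with the printed statement

The maps and potentials are exactly those of [DT]. There the allowed size of the hole is a non-explicit constant that depends on its centre. Here it is uniform.

Two clauses printed in [DT] cannot hold literally, and are corrected above.

1. The lower bound on $g_H$ is stated there on all of $I\setminus H$. Take $f(x)=4x(1-x)$ and $H=(\frac12-\varepsilon,\frac12+\varepsilon)$. All preimages of points of $fH$ lie in $H$, so $g_H=0$ on $fH$. For $t<0$, even the density $g\propto(x(1-x))^{-t/2}$ of this map vanishes at the critical value.
2. The bound in (d) is stated there without the denominator. Some normalisation is necessary, since the left side is unchanged when $\psi$ is scaled.

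Finally, [DT] describes $\lambda$ as a spectral radius on the tower used in their proof. We use $\mathcal B$ instead. The appendix deduces their formulation. Their separate theorems on the limit $|H|\to0$ are not treated here.

### Previous work and what is new

Liverani and Maume-Deschamps [LM] treated Lasota–Yorke maps with holes and bounded weights. Maps with critical points were treated in [BDM], [DT1] and [PU], under restrictions on the map, the potential and the position of the hole.

The only proof I know in the present generality is that of [DT, §§4–6]. It builds a family of trimmed Hofbauer extensions with extra cuts, and proves uniform tails (using [DoT]) and uniform mixing for their return maps. It then applies the Keller–Liverani theorem [KL], builds a Young tower, invokes the theory of towers with holes [DT2], and transfers densities and measures back to $I$.

**The new contribution is a proof that needs none of these steps.** We work in the space generated by the functions $L^n1_W$, where $f^n$ is monotone on the interval $W$. Such a function can have spikes, but only at the two ends of its support. Its middle part is Hölder, which gives compactness. Its ends are short, so $k$ further iterates cut them into only $O(k)$ pieces, wherever the hole is. The exponential decay of $m(W)$ beats this linear growth.

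Several ingredients have precedents. Atomic decompositions were applied to transfer operators by Arbieto and Smania [AS], and spaces containing spikes were used by Ruelle [R] for Misiurewicz maps. Lemma 2 is a quantitative form of an idea of Hofbauer and Keller (see [K]). The periodic-orbit step in Lemma 3 is also used in [DT, §4.4]. Deducing uniqueness of equilibrium states from differentiability is classical.

Beyond (F1)–(F3), we use only standard analysis and ergodic theory. This includes the differentiation theorem for measures on the line, which holds along arbitrary intervals containing the point. Positive constants $C,c$ may change from line to line and never depend on $n$.

## 2. Branches

An *$n$-branch* is an open interval $W\subset(0,1)$ on which $Df^n\ne0$. By (F3), the maximal length $d_n$ of an $n$-branch is $O(n^{-\gamma})$ for every $\gamma$.

The function $L^n1_W$ equals $e^{S_n\varphi}\circ(f^n|_W)^{-1}$ on $f^nW$, vanishes elsewhere, and has integral $m(W)$. The *$r$-core* of an interval is the set of its points at distance at least $r$ from both endpoints. Let $\beta\le1$ be the Hölder exponent of $\varphi$, with $\beta=1$ in the geometric case.

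**Lemma 1.** *For each $r>0$ there is $C_r$ such that, for every $n$-branch $W$, the function $u=L^n1_W$ satisfies*
$$|\log u(x)-\log u(x')|\le C_r|x-x'|^\beta\quad\text{and}\quad|u|_{C^\beta}\le C_r\,m(W)$$
*on the $r$-core of $f^nW$.*

*Proof.* Assume the $r$-core is nonempty, so the $r/2$-core has length at least $r$. Let $y_j:f^nW\to f^{n-j}W$ be the inverse of $f^j$. Its Schwarzian is nonnegative, so $|Dy_j|^{-1/2}$ is positive and concave. Hence $\log|Dy_j|$ is $2/r$-Lipschitz on the $r$-core. This proves the first bound in the geometric case.

Applied with $r/2$, the same estimate gives $|Dy_j|\le C_rd_j$ on the $r$-core. In the Hölder case we therefore have
$$\sum_{j=1}^n|\varphi(y_jx)-\varphi(y_jx')|\le C_r|x-x'|^\beta\sum_jd_j^\beta,$$
and the last series converges.

By the first bound, $u$ is comparable to its average on the $r/2$-core. That core has measure bounded below, so $u\le C_rm(W)$ there. The second bound follows. ∎

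### Cylinders and good times

We allow $H=\emptyset$ for now. Let $\xi_n$ be the partition of $I$ into the points of
$$\bigcup_{j=0}^nf^{-j}(\mathrm{Crit}\cup\{0,1\}\cup\partial H)$$
and the open intervals between them. Call these intervals *$n$-cylinders*. Each is an $n$-branch, and is either contained in $X_n$ or disjoint from it. We have $\xi_n=\bigvee_{j=0}^nf^{-j}\xi_0$, and $\xi_0$ is a generator because $d_n\to0$.

Let $\delta_k>0$ be smaller than every gap of the finite set $\bigcup_{j=0}^kf^{-j}(\mathrm{Crit}\cup\{0,1\})$. It does not depend on $H$. An interval of length at most $\delta_k$ contains at most one point of this set. On either side of that point, each of $f^0,\dots,f^k$ is monotone and hits $\partial H$ at most twice. Thus
$$\text{an interval of length}\le\delta_k\text{ meets at most }b_k:=4k+6\text{ of the $k$-cylinders.}\tag{2}$$

Fix $k_0$ with $4b_{k_0}\le e^{2ak_0}$, and put $\delta=\delta_{k_0}$. By exactness, fix $N$ such that $f^NU=I$ for every interval $U$ of length at least $\delta/2$.

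Call $n$ a *good time* for $x$ if $x$ lies in an $n$-cylinder $Z$ and $f^nx$ lies in the $\delta$-core of $f^nZ$. Let $G_n$ be the set of such $x$. For $x\in G_n$, let $W_n(x)\subset Z$ be the interval that $f^n$ maps onto $B(f^nx,\delta/2)$. By Lemma 1,
$$L^n1_Z\asymp e^{S_n\varphi(x)}\quad\text{on the $\delta/2$-core of }f^nZ,\text{ which contains }B(f^nx,\delta/2).\tag{3}$$

For any $n$-cylinder $Z$, the set $f^n(Z\setminus G_n)$ is covered by two intervals of length at most $\delta$. Since $\xi_{n+k_0}=\xi_n\vee f^{-n}\xi_{k_0}$, (2) gives
$$Z\setminus G_n\text{ meets at most }2b_{k_0}\text{ of the $(n+k_0)$-cylinders.}\tag{4}$$

**Lemma 2.** *If $\eta$ is a non-atomic invariant probability with $h(\eta)\ge3a$, then $\inf_n\eta(G_n)>0$.*

*Proof.* Each conditional entropy $\mathrm H_\eta(\xi_{j+1}|\xi_j)$ is at least $h(\eta)$. Conditioning on whether $x\in G_n$, and using (4), we get
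$$3ak_0\le\mathrm H_\eta(\xi_{n+k_0}|\xi_n)\le\log2+\log(2b_{k_0})+\eta(G_n)\log\#\xi_{k_0}.$$
The first two terms on the right sum to at most $2ak_0$. ∎

**Lemma 3.**

1. *We have $g>0$ $m$-a.e., and $L^nu\to\Pi u:=g\int u\,dm$ in $L^1(m)$ for every $u\in L^1(m)$.*
2. *Every $n$-branch satisfies $m(W)\le Ce^{-3an}$.*

*Proof.* Take $H=\emptyset$. Since $F(\mu)=0$, (1) gives $h(\mu)\ge4a$. By Lemma 2, $\limsup G_n$ has positive $\mu$-measure. It is forward invariant because $fG_{n+1}\subset G_n$. By ergodicity, $\mu$-almost every point has infinitely many good times.

*Part 1.* Let $\mu(E)>0$. Choose an $m$-density point $x$ of $E$ with infinitely many good times. Along these times, (3) gives
$$m\big(B(f^nx,\delta/2)\setminus f^nE\big)\le C\,\frac{m(W_n(x)\setminus E)}{m(W_n(x))}\to0.$$
The map $f^N$ sends this ball onto $I$. By conformality it sends sets of small measure to sets of small measure. So $\limsup m(f^nE)=1$.

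For $E=\{g>0\}$, the identity $L^ng=g$ gives $f^nE\subset E$ modulo $m$. Hence $g>0$ a.e. A tail set $E$ satisfies $\mu(E)=\mu(f^nE)$, so the tail $\sigma$-algebra of $\mu$ is trivial. Finally, $(L^nu/g)\circ f^n$ is the $\mu$-conditional expectation of $u/g$ given $f^n$. The reverse martingale theorem gives the convergence.

*Part 2.* We first show that $e^{S_n\varphi}\le Ce^{-3an}$ on $G_n$.

If $\varphi$ is Hölder or $t\le0$, then $\varphi$ is upper semicontinuous and the bound holds on all of $I$. Otherwise, empirical measures of long orbit segments would accumulate on an invariant $\eta$ with $\int\varphi\,d\eta\ge-3a$, contradicting (1).

If $t>0$ and $x\in G_n$, then $f^{n+N}$ maps $\overline{W_n(x)}$ onto $I$, so it has a fixed point $y$ there. By (1), $S_{n+N}\varphi(y)\le-4a(n+N)$. As $\varphi$ is bounded below, $S_n\varphi(y)\le C-4an$. Now (3) transfers this bound to $x$.

It follows that $m(Z\cap G_n)\le Ce^{-3an}$ for every $n$ and every $n$-cylinder $Z$. By Part 1, $m$-almost every $x\in Z$ has a first good time $n+i\ge n$. Apply (4) at the times $n,n+k_0,\dots$ before $n+i$. The points with a given $i$ then lie in at most $C(2b_{k_0})^{i/k_0}\le Ce^{2ai}$ of the $(n+i)$-cylinders. Therefore
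$$m(Z)\le C\sum_{i\ge0}e^{2ai}e^{-3a(n+i)}\le Ce^{-3an}.$$
An $n$-branch meets at most $\#\mathrm{Crit}+1$ of the $n$-cylinders, which finishes the proof. ∎

## 3. The spectral gap

Fix $s\in(1-\beta,1)$ and put $\theta=e^{-3a(1-s)}<1$. An *atom* is a function $u=L^n1_W$, together with the choice of $n\ge0$ and of the $n$-branch $W$. Define
$$\operatorname{cost}(u)=\theta^nm(W)^s.$$
By Lemma 3,
$$|u|_1=m(W)\le C\operatorname{cost}(u).\tag{5}$$

Let $\mathcal B$ be the space of $u\in L^1(m)$ for which
$$\|u\|=\inf\Big\{\sum_i|z_i|\operatorname{cost}(u_i):\ u=\sum_iz_iu_i,\ z_i\in\mathbb C,\ u_i\text{ atoms}\Big\}$$
is finite. By (5), $\mathcal B$ is the quotient of a weighted $\ell^1$ space by a closed subspace. So it is a Banach space, and $|u|_1\le C\|u\|$. To bound an $L^1$-continuous operator on $\mathcal B$, it suffices to bound it on atoms.

For an interval $J$, we have $\|1_J\|\le m(J)^s$ and $1_JL^n1_W=L^n1_{W\cap f^{-n}J}$. Thus restricting an atom to an interval gives an atom of no greater cost.

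**Lemma 4.**

1. *If $1-s<\beta'\le1$, then $\|\psi u\|\le C|\psi|_{C^{\beta'}}\|u\|$.*
2. *For every $H$, including $H=\emptyset$, the operator $L_H$ is bounded on $\mathcal B$. If an atom $u$ is supported in an interval of length at most $\delta_k$, then $\|L_H^ku\|\le b_k\theta^k\operatorname{cost}(u)$.*

*Proof.* Write $\psi=\sum_{j\ge0}\psi_j$, where $\psi_j$ is constant on dyadic intervals of length $2^{-j}$ and $\sup|\psi_j|\le C2^{-j\beta'}|\psi|_{C^{\beta'}}$. These intervals cut an atom $L^n1_W$ into at most $2^j$ atoms $L^n1_{W_i}$. By concavity, $\sum_im(W_i)^s\le2^{j(1-s)}m(W)^s$. Summing over $j$ proves Part 1.

For Part 2, write
$$L_H^kL^n1_W=\sum_ZL^{n+k}1_{W\cap f^{-n}Z},$$
where $Z$ runs over the $k$-cylinders in $X_k$ that meet $f^nW$. Each term is an atom of cost at most $\theta^{n+k}m(W)^s$. There are at most $\#\xi_k$ terms. By (2), there are at most $b_k$ if $|f^nW|\le\delta_k$. ∎

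The next lemma is the main step.

**Lemma 5.** *For each $k\ge1$ there is a compact set $K_k\subset\mathcal B$ such that every $u$ with $\|u\|<1$ splits as $u=v+w$, where*
$$v\in K_k\quad\text{and}\quad\|L_H^kw\|\le2b_k\theta^k\ \text{ for every }H,\text{ including }H=\emptyset.$$
*Moreover, $\sup_{v\in K_k}\|(L^k-L_H^k)v\|\to0$ as $|H|\to0$.*

*Proof.* First let $u$ be an atom $L^n1_W$ divided by its cost. Let $v$ be its restriction to the $\delta_k$-core $J$ of $f^nW$. The remainder $w$ consists of two restrictions of $u$ to intervals of length at most $\delta_k$. Lemma 4(2) gives the bound on $L_H^kw$.

By Lemma 1 and (5), $v=\psi1_J$ with $|\psi|_{C^\beta(I)}\le C_k$. Such products form a relatively compact subset of $\mathcal B$. Indeed, for $1-s<\beta'<\beta$ the functions $\psi$ range over a compact subset of $C^{\beta'}$. Also $1_J\in\mathcal B$ depends continuously on the endpoints of $J$, and multiplication is continuous by Lemma 4(1).

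Let $K_k$ be the closed absolutely convex hull of these products, which is compact. A general $u$ with $\|u\|<1$ is an absolutely convex series of normalised atoms, and we split it term by term.

For the last assertion, note that $(L^k-L_H^k)(\psi1_J)=L^k(\psi1_{J\setminus X_k})$. The number of intervals making up $J\setminus X_k$ is bounded in terms of $k$. So this function has norm at most $C_k\,m(I\setminus X_k)^s$, and the bound passes to $K_k$. It tends to $0$ with $|H|$, because $\mu(I\setminus X_k)\le(k+1)\mu(H)$, $\mu$ is non-atomic, and $m\ll\mu$. ∎

**Proposition 6.** *There are $\varepsilon_0>0$ and $\sigma<1$ with the following property. If $0<|H|<\varepsilon_0$, there are $\lambda\in(e^{-a},1)$, a probability density $g_H\in\mathcal B$ and a functional $\ell\in\mathcal B^*$ with $\ell(1),\ell(g)>0$ such that*
$$\|\lambda^{-n}L_H^nu-\ell(u)g_H\|\le C\sigma^n\|u\|.\tag{6}$$

*Proof.* Nussbaum's formula [N] says that the essential spectral radius of a bounded operator $T$ is $\lim\rho_k^{1/k}$. Here $\rho_k$ is the infimum of the radii for which finitely many balls cover the image of the unit ball under $T^k$. For $T=L$, Lemma 5 gives $\rho_k\le2b_k\theta^k$. So the essential spectral radius of $L$ is at most $\theta$.

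Hence $\mathcal B$ is the direct sum of a finite-dimensional invariant subspace and a closed invariant subspace on which $L$ has spectral radius less than $1$. On the first, $L^n$ converges by Lemma 3(1), since all norms there are equivalent. So $L^n$ converges in operator norm, and the limit must be $\Pi$. In particular $g=\Pi1\in\mathcal B$.

By Lemma 5 again, for each fixed $k$,
$$\|L_H^k-\Pi\|\le\|L^k-\Pi\|+4b_k\theta^k+o(1)\qquad(|H|\to0).$$
We make the right side as small as we please by fixing $k$ large and then $\varepsilon_0$ small. We also require $(3/4)^{1/k}>e^{-a}$.

Ordinary perturbation theory [Ka] now applies to $\Pi$. The operator $L_H^k$ has one simple eigenvalue in $|\zeta-1|<1/4$, with spectral projection $\Pi_H$ close to $\Pi$. The rest of its spectrum lies in $|\zeta|<1/4$. Since $L_H$ commutes with $\Pi_H$, it acts on the range of $\Pi_H$ as a scalar $\lambda$ with $|\lambda|^k>3/4$. Thus $\|\lambda^{-n}L_H^n-\Pi_H\|\le C\sigma^n$, where $\sigma=3^{-1/k}$.

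It follows that $\lambda^{-n}m(X_n)\to\int\Pi_H1\,dm$ and $\lambda^{-n}\mu(X_n)\to\int\Pi_Hg\,dm$. Both limits are close to $1$. Hence $\lambda=\lim m(X_{n+1})/m(X_n)$ lies in $(e^{-a},1]$, and $\Pi_H$ preserves nonnegative functions. Ergodicity and $\mu(H)>0$ give $\mu(X_n)\to0$, so $\lambda<1$. Take $\ell(u)=\int\Pi_Hu\,dm$ and $g_H=\Pi_H1/\ell(1)$. ∎

## 4. Proof of the theorem

Proposition 6 proves (a), except for the lower bound. It also gives $\ell\circ L_H=\lambda\ell$ and $\ell(g_H)=1$. From now on, constants may depend on $H$ unless we say otherwise.

### 4.1. The conformal measure and part (d)

The measures $m_n=\lambda^{-n}m|_{X_n}$ have bounded mass, and $\int u\,dm_n\to\ell(u)$ for $u\in\mathcal B$. Since $\mathcal B$ contains the Lipschitz functions, $m_n$ converges weakly to a measure $m_H$ that agrees with $\ell$ on them.

The measure $m_H$ is carried by each closed set $X_n$, and so by the $m$-null set $X_\infty$. It is non-atomic, because $m_H(J)\le\ell(1_J)\le Cm(J)^s$ for relatively open intervals $J$.

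Let $u$ be continuous with compact support in a $1$-cylinder. Then $L_Hu$ is continuous, and $\int L_Hu\,dm_n=\lambda\int u\,dm_{n+1}$. Letting $n\to\infty$ gives the conformality identity on each $1$-cylinder. The remaining finitely many points and their images are $m_H$-null. So $m_H$ is $\lambda$-conformal.

For (d), conditional invariance is the identity $L_Hg_H=\lambda g_H$. The error
$$|\lambda^{-n}L_H^n\psi-m_H(\psi)g_H|_1$$
is at most $C\sigma^n|\psi|_{\rm Lip}$ by (6). It is also at most $C\sup|\psi|$.

A function $\psi\in C^\varsigma$ is uniformly within $r^\varsigma|\psi|_{C^\varsigma}$ of a function with Lipschitz norm at most $C|\psi|_{C^\varsigma}/r$. Taking $r=\sigma^{n/2}$ bounds the error by $C\vartheta^n|\psi|_{C^\varsigma}$, where $\vartheta=\sigma^{\varsigma/2}$. Now (d) follows from the inequality
$$\left|\frac v{|v|_1}-\frac w{|w|_1}\right|_1\le\frac{2|v-w|_1}{|w|_1}.$$

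### 4.2. The invariant measure

Since $m_H\perp m$, we need a pointwise version of $g_H$. The functions $g_n=\lambda^{-n}L_H^n1/\ell(1)$ are defined everywhere, and each is finite and continuous off a finite set.

Atoms are nonnegative and $\sup_n\|\lambda^{-n}L_H^n\|<\infty$. Hence $\int|u|\,dm_n\le C\|u\|$ for $u\in\mathcal B$. If $u$ is continuous off a finite set, weak convergence then gives $\int|u|\,dm_H\le C\|u\|$. By (6), $\sum_n|g_{n+1}-g_n|$ is therefore integrable for both $m$ and $m_H$. We choose the version
$$g_H=\limsup_ng_n.$$
Then $g_n\to g_H$ in $L^1(m_H)$. So $m_H(g_H)=1$, and $L_Hg_H=\lambda g_H$ holds $m_H$-a.e. Consequently $\nu=g_Hm_H$ is a non-atomic invariant probability on $X_\infty$.

For Lipschitz $\psi$, the identity $\psi L_H^n1=L_H^n(\psi\circ f^n)$ gives
$$m_H(\psi g_n)=\frac{m_H(\psi\circ f^n)}{\ell(1)}=\frac{\ell(\psi\circ f^n)}{\ell(1)}=\ell(\psi g_n).$$
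In the limit,
$$\nu(\psi)=\ell(\psi g_H)=\lim_n\lambda^{-n}\int_{X_n}\psi g_H\,dm.\tag{7}$$
The measures $g_Hm_n$ are probabilities, so the limit formula extends to continuous $\psi$.

By conformality, the $\nu$-conditional probability of $x$ given $fx$ is
$$p(x)=\frac{e^{\varphi(x)}g_H(x)}{\lambda\,g_H(fx)}.$$
Since $f$ is injective on each element of $\xi_0$,
$$\infty>h(\nu)\ge\mathrm H_\nu(\xi_0\,|\,f^{-1}\mathrm{Borel})=-\int\log p\,d\nu.$$
Both $\log p$ and $\varphi$ are integrable, so the coboundary $\log g_H-\log g_H\circ f$ is integrable. Its integral is zero, as one sees by truncating $\log g_H$ and using dominated convergence. Therefore
$$F(\nu)\ge\log\lambda.\tag{8}$$
By (1) and $\lambda>e^{-a}$, any invariant probability with $F\ge\log\lambda$ has entropy at least $3a$. In particular, Lemma 2 applies to $\nu$.

### 4.3. Part (c)

Let $\eta$ be an ergodic probability on $X_\infty$ with $F(\eta)\ge\log\lambda$. Then $h(\eta)\ge3a$, so $\eta$ is non-atomic and Lemma 2 applies. For a real Lipschitz function $\psi$, let $\rho(\psi)$ be the spectral radius of $T_\psi u=L_H(e^\psi u)$ on $\mathcal B$. We claim that
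$$F(\eta)+\eta(\psi)\le\log\rho(\psi).\tag{9}$$

Fix $\epsilon>0$. Consider the points $x\in G_n\cap X_\infty$, with $n$-cylinder $Z$, such that
$$\eta(Z)\le e^{-n(h(\eta)-\epsilon)}\quad\text{and}\quad S_n(\varphi+\psi)(x)\ge n\big(\eta(\varphi+\psi)-\epsilon\big).$$
By Lemma 2 and the Shannon–McMillan–Breiman and Birkhoff theorems, these points have measure at least $c$ for large $n$. So they meet at least $ce^{n(h(\eta)-\epsilon)}$ cylinders, all contained in $X_n$.

For each such $x$ and $Z$, (3) gives $m(Z)\ge ce^{S_n\varphi(x)}$. Also $S_n\psi$ varies on $Z$ by at most $|\psi|_{\rm Lip}\sum_jd_j<\infty$. Summing over the cylinders,
$$\int T_\psi^n1\,dm=\int_{X_n}e^{S_n\psi}dm\ge ce^{n(F(\eta)+\eta(\psi)-2\epsilon)}.$$
This proves (9).

By Lemma 4(1), $\tau\mapsto T_{\tau\psi}$ is analytic. For small $\tau$, its simple leading eigenvalue is
$$\lambda+\tau\,\ell(L_H(\psi g_H))+O(\tau^2)=\lambda\big(1+\tau\nu(\psi)+O(\tau^2)\big),$$
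by (7). So (9) gives
$$F(\eta)+\tau\eta(\psi)\le\log\lambda+\tau\nu(\psi)+O(\tau^2)$$
for small real $\tau$ of either sign. This forces $F(\eta)=\log\lambda$ and $\eta(\psi)=\nu(\psi)$. As $\psi$ was arbitrary, $\eta=\nu$.

Thus every ergodic probability on $X_\infty$ has $F\le\log\lambda$, and equality is possible only for $\nu$. By ergodic decomposition, the same holds for all invariant probabilities on $X_\infty$. With (7) and (8), this proves (c).

### 4.4. The lower bound in (a)

The choice of $N$ and the definition of $H^*$ give, for every interval $U$ of length at least $\delta/2$:
$$\text{each }x\notin H^*\text{ equals }f^Ny\text{ for some }y\in U\cap X_N.\tag{10}$$

Since $\inf_n\nu(G_n)>0$ and $\nu\ll m_H$, we have $\inf_nm_H(G_n)>0$. In each $n$-cylinder $Z\subset X_n$ that meets $G_n$, choose $x_Z\in Z\cap G_n$. Conformality and (3) give
$$c\le m_H(G_n)\le C\sum_Z\lambda^{-n}e^{S_n\varphi(x_Z)}.$$

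Each ball $B(f^nx_Z,\delta/2)$ contains one of the finitely many intervals $(i\delta/2,(i+1)\delta/2)\subset I$. By the pigeonhole principle and (3), $g_n\ge c$ on one of them. The same interval $U$ occurs for infinitely many $n$. For these $n$ we have $g_{n+N}\ge cL_H^N1_U$, so $g_H\ge cL_H^N1_U$.

With $y$ as in (10), this gives $g_H(x)\ge ce^{S_N\varphi(y)}$ for $x\notin H^*$. If $\varphi$ is Hölder or $t\ge0$, then $\varphi$ is bounded below and we are done. If $t<0$ and $x$ stays away from $\bigcup_{j=1}^Nf^j\mathrm{Crit}$, then $y,\dots,f^{N-1}y$ stay away from $\mathrm{Crit}$, and the same conclusion holds.

### 4.5. Uniqueness in (b)

**Step 1.** *After reducing $\varepsilon_0$, every $\lambda$-conformal measure $m'$ gives positive mass to every interval $U$ of length $\delta/2$.*

Suppose $m'(U)=0$. Then $L_H^N1_U=0$ $m'$-a.e. By (10), $m'$ is carried by $E=\bigcup_{j=0}^Nf^j(H\cup\mathrm{Crit})$. This set is a union of $M$ intervals or points of length $O(|H|)$, where $M$ and the implied constant are independent of $H$.

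By conformality, preimages of null sets are null. So almost every orbit stays in $E$. Among any $M+1$ consecutive points of such an orbit, two lie in the same piece of $E$. Since $f$ is Lipschitz, every point $y$ of the orbit from time $M$ on satisfies $|f^qy-y|=O(|H|)$ for some $1\le q\le M$.

By (F1), the periodic points of period at most $M$ form a finite union of repelling cycles. This set has a neighbourhood such that any forward orbit remaining in it lies on one of the cycles. For small $\varepsilon_0$, compactness places all the points $y$ above in that neighbourhood.

Thus almost every orbit lands on these cycles, and so $m'(\{y\})>0$ for some periodic point $y$. If $q$ is its period, conformality and (1) give
$$\lambda^qm'(\{y\})\le e^{S_q\varphi(y)}m'(\{y\})\le e^{-4aq}m'(\{y\}).$$
This contradicts $\lambda>e^{-a}$.

**Step 2.** By Step 1, the mass that a $\lambda$-conformal measure $m'$ gives to intervals of length $\delta$ is bounded below. So (3) gives
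$$m'(W_n(x))\asymp\lambda^{-n}e^{S_n\varphi(x)}\asymp m_H(W_n(x))\qquad(x\in G_n\cap X_\infty).\tag{11}$$

Suppose that $m'\ne m_H$ is $\lambda$-conformal with the same total mass as $m_H$. The positive and negative parts $m^\pm$ of $m'-m_H$ are nonzero and mutually singular. They are also $\lambda$-conformal: on each set where $f$ is injective, pulling back by $f$ and multiplying by $e^\varphi$ both respect the Jordan decomposition.

By the differentiation theorem, at $m_H$-almost every $x$ at least one of the ratios $m^\pm(W)/m_H(W)$ tends to $0$ as the interval $W\ni x$ shrinks. By (11), this fails at every point of $X_\infty\cap\limsup G_n$. That set has positive $m_H$-measure, because $\inf_nm_H(G_n)>0$. This contradiction proves (b) and completes the proof of the theorem. ∎

**Remark.** The proof also covers holes made of a bounded number of small intervals. Only the constants change, and $b_k$ remains linear in $k$.

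## Appendix: the tower formulation of (a)

Nothing above depends on this appendix. Suppose the Young tower $\Delta$ of [DT] is given. Its base is a finite union of intervals carrying $m$, and its return map is Gibbs–Markov with finitely many images. The return time has tail $O(e^{-\alpha n})$, and the lifted hole is a union of partition elements. The punctured operator $L_\Delta$ acts on Lipschitz functions, with the norm on level $j$ weighted by $e^{-\omega j}$, where $-\log\lambda<\omega<\alpha$.

Let $A_n$ be the integral of $e^{\omega\cdot\text{level}}$ over the points of $\Delta$ that survive $n$ steps. The points that first reach the base at time $i$ have weighted mass $O(e^{-\alpha i})$. By bounded distortion, they arrive with density $O(e^{-\alpha i})$. So part (a) gives
$$A_n\le C\sum_{i\le n}e^{-\alpha i}m(X_{n-i})+Ce^{-\alpha n}\le C\lambda^n.$$

Let $u$ have norm $1$. On levels $j\ge n$, the function $L_\Delta^nu$ is a shifted copy of $u$ or zero, with weighted norm $O(e^{-\omega n})$. On a level $j<n$, it is zero or a shifted copy of $L_\Delta^{n-j}u$ on the base. Bounded distortion bounds its weighted norm there by $Ce^{-\omega j}A_{n-j}$. Hence $\|L_\Delta^n\|\le C\lambda^n$.

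Apply the Cesàro averages of $\lambda^{-n}L_\Delta^n$ to the invariant density of the tower, which projects to $g$. The results are bounded in norm, so by Arzelà–Ascoli they accumulate in $L^1$ on a solution of $L_\Delta u=\lambda u$ in the same space. By (6), this solution projects to $\ell(g)g_H\ne0$. Thus $L_\Delta$ has spectral radius $\lambda$, with an eigenvector that projects to $g_H$.
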